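\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ri}[1]{\mathfrak{o}_{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ks}{K^{\mathrm{s}}}
\newcommand{\Shw}{\Sh^{\mathrm{w}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
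\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Sharp Dynamical Shafarevich Theorem]{The Dynamical Shafarevich Theorem with Colliding Critical Points and in the Sharp Range of Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szpiro and West proved the finiteness of the set of admissible rational maps of degree $d$, with at least three critical points, that have differential good reduction outside a finite set of places. Their ground field is a number field, or a function field of characteristic $0$ or $p>2d-2$. We show that the theorem holds for $p>d$, and that it fails for every $p\le d$ for which it is not vacuous. In any characteristic it holds for maps whose monodromy group has order prime to $p$. Over both number fields and function fields, we allow critical points to collide with each other, and likewise critical values, provided that the critical points generate an unramified extension. Over function fields we also bound the number of maps uniformly and prove a Szpiro inequality.
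\end{abstract}

\keywords{arithmetic dynamics, Shafarevich theorem, good reduction, wild ramification}
\subjclass[2020]{37P45, 37P05, 14G25}

\maketitle

\section{Introduction}

\subsection{Rational maps and monodromy}

In this paper $K$ is either a number field or a \emph{function field}. The latter means the function field of a smooth projective geometrically connected curve of genus $g$ over a field $k$ that is finite or algebraically closed. We fix separable and algebraic closures $\Ks\subset\bar K$.

A \emph{rational map} is a separable morphism $f:\PP^1_K\to\PP^1_K$ of degree $d\ge2$. We write $[f]_K$ for its $\PGL_2(K)$-conjugacy class, $R_f\subset\PP^1(\bar K)$ for its set of critical points, and $B_f=f(R_f)$ for its set of critical values. Note that $|R_f|\ge3$ forces $d\ge3$.

\begin{defn}
The \emph{monodromy group} $G_f$ is the Galois group of the Galois closure of $K(x)/K(f)$.
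\end{defn}

Since $G_f$ embeds in the symmetric group on $d$ letters, its order is prime to every prime $p>d$. By convention, the condition ``prime to $p$'' is empty when $p=0$.

\subsection{Models and reduction}

All places are non-archimedean. Let $S$ be a finite non-empty set of places of $K$ and $\ri S$ the ring of $S$-integers. For a function field put $s=\sum_{v\in S}\deg v$. Each place $v$ is extended to $\bar K$ in some way, and we write $z\equiv z'$ when two points of $\PP^1(\bar K)$ have the same reduction at $v$.

A map has \emph{good reduction} at $v$ if it extends to an endomorphism of $\PP^1_{\ri v}$. Following \cite{SW}, $f$ has \emph{differential good reduction} (D.G.R.) at $v$ if, after a $K$-conjugation, it has good and separable reduction and the closure of $R_f\cup B_f$ is \'etale over $\ri v$. This excludes all collisions in $R_f\cup B_f$. We shall exclude only those between a critical point and a critical value.

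\begin{defn}\label{def:weak}
The map $f$ has \emph{weak D.G.R.} at $v$ if, after a $K$-conjugation,
\begin{enumerate}
\item[(W1)] $f$ has good reduction at $v$;
\item[(W2)] if $c\in R_f$, $b\in B_f$ and $c\equiv b$, then $c=b$;
\item[(W3)] the extension $K(R_f)/K$ is separable and unramified at $v$.
\end{enumerate}
\end{defn}

D.G.R. implies weak D.G.R., and (W3) is automatic if the critical points are rational. The map $x^3-3a^2x+1$, where $a\ne0$ and $v(a)>0=v(6)$, satisfies (W1)--(W3), although its finite critical points $\pm a$ collide and so do their images.

\subsection{Admissible maps}

Let $M_d$ be the moduli space of rational maps of degree $d$, an affine scheme over $\mathbb Z$ \cite{Sil98}. Let $K$ be a function field. Fix a non-zero $k$-derivation $\partial$ of $K$ and extend it to $\Ks$. Its kernel is $k$ in characteristic $0$ and $(\Ks)^p$ in characteristic $p$. A map is \emph{isotrivial} if it is $\bar K$-conjugate to a map defined over $\bar k$.

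\begin{defn}
Let $f$ be non-isotrivial. In characteristic $p$, let $q(f)$ be the largest power $q$ of $p$ such that the moduli point of $f$ lies in $M_d(K^q)$. In characteristic $0$, let $q(f)=1$. We call $f$ \emph{admissible} if it is non-isotrivial and $q(f)=1$. Over a number field every map is admissible.
\end{defn}

This is the condition of \cite{SW} that the modular map be non-constant and separable. In characteristic $p$, raising the coefficients of $f$ to the power $q=p^e$ gives a map $f^{(q)}$, which is not admissible if $e>0$. The classes $[f^{(p^e)}]_K$, $e\ge0$, form the \emph{Frobenius orbit} of $f$.

\subsection{Main results}

Let $\mathcal M^\star_d(K)$ be the set of classes of admissible maps of degree $d$ with $|R_f|\ge3$, and put
\begin{align*}
\Sh(d,K,S)&=\{[f]_K\in\mathcal M^\star_d(K): f\text{ has D.G.R. outside }S\},\\
\Shw(d,K,S)&=\left\{[f]_K\in\mathcal M^\star_d(K):
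\begin{array}{l} f\text{ has weak D.G.R. outside }S,\\ |G_f|\text{ is prime to }\Char K\end{array}\right\}.
\end{align*}
The theorem of Szpiro and West \cite{SW} states that $\Sh(d,K,S)$ is finite if $\Char K=0$ or $\Char K>2d-2$. Our main theorem applies in every characteristic.

\begin{thm}\label{thm:Main}
Let $d\ge3$ and let $K$ be a number field or a function field. Then $\Shw(d,K,S)$ is finite. For a function field,
\[
|\Shw(d,K,S)|\le C_d^{\,g+s},
\]
where $C_d$ depends only on $d$. If, in characteristic $p$, one allows all non-isotrivial maps instead of the admissible ones, the resulting set is covered by at most $C_d^{\,g+s}$ Frobenius orbits.
\end{thm}

Together with explicit examples, this determines the characteristics in which the theorem of Szpiro and West is true.

\begin{thm}\label{thm:Range}
Let $d\ge3$ and let $K$ be a function field of characteristic $p>0$.
\begin{enumerate}
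\item[(a)] If $p>d$, then $\Sh(d,K,S)$ is finite.
\item[(b)] If $p\le d$ and $(d,p)\ne(3,2)$, then $\Sh(d,K,S)$ is infinite, even up to $\bar K$-conjugacy, whenever $\ri S$ has a non-constant unit.
\item[(c)] If $(d,p)=(3,2)$, then $\Sh(d,K,S)$ is empty.
\end{enumerate}
\end{thm}

The condition in (b) holds for all sufficiently large $S$. When $k$ is finite it holds as soon as $|S|\ge2$.

We prove two further results. The first is the reason why $p>d$ suffices. The splitting field of $2d-2$ points is obviously tame when $p>2d-2$. For critical points much less is needed.

\begin{thm}\label{thm:Tame}
Let $f$ be a rational map over $K$, and let $v$ be a place whose residue characteristic $p$ is prime to $|G_f|$, for instance $p>d$. Then $K(R_f)/K$ is separable and tamely ramified at $v$.
\end{thm}

Nothing is assumed here about the reduction of $f$ at $v$. The second result is an analogue of Szpiro's discriminant inequality for elliptic curves \cite{Szp}. Let $h(f)$ be the height of the point of $\PP^{2d+1}(\bar K)$ given by the coefficients of $f$, normalized so that $h(u)=\deg u$ for $u\in K$.

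\begin{thm}\label{thm:Szpiro}
Let $K$ be a function field. Let $f$ be non-isotrivial of degree $d$, with $|R_f|\ge3$, with $|G_f|$ prime to $\Char K$, and with D.G.R. outside $S$. After conjugating $f$ so that any three of its critical points become $0,1,\infty$, we have
\[
h(f)\le 6d\,q(f)\,(2g-2+s).
\]
\end{thm}

In Section \ref{s:Sharp} we show that the order of growth in $d$ here, and the exponential growth in $s$ in Theorem \ref{thm:Main}, cannot be improved. We also show that none of (W1), (W2) and $|R_f|\ge3$ can be omitted. We do not know whether (W3) can be omitted.

\begin{rem}
The proof of Theorem \ref{thm:Main} works with the set
\[
D_f=R_f\cup f^{-1}(R_f)
\]
in place of $R_f\cup B_f$. By Theorem \ref{thm:Tame}, or by Hermite's theorem, it splits over one of finitely many fields. Condition (W2) keeps the points of a fiber above a critical point away from each other and from $R_f$. Such a fiber therefore provides a coordinate in which every critical point solves the unit equation. This confines the collisions in $D_f$ to a controlled set of places, and a second use of the unit equation leaves finitely many possibilities for $D_f$, hence for $f$. Over a function field, the unit equation says nothing about critical points that are constants or $p$-th powers. For these we use the fact that a collision of critical points forces a collision of critical values of order at least two.
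\end{rem}

\subsection{Relation to other work on Shafarevich-type theorems}

Szpiro and Tucker \cite{ST} proved finiteness up to independent coordinate changes in the source and the target, when neither $R_f$ nor $B_f$ has collisions. Their condition was compared with good reduction in \cite{CPT}. Finiteness up to conjugacy was obtained by Petsche \cite{Pet} for certain families, and then by Szpiro and West \cite{SW}.

Over number fields, Silverman \cite{Sil18} replaced $R_f$ by any Galois-stable set $Y$ whose ramification indices have a given sum $n\ge2d+1$. He requires $Y\cup f(Y)$ to have no collisions, and does not need $f$ to have good reduction. Juul, Krieger, Looper and Mavraki \cite{JKLM} proved a version for $\PP^N$. Weak D.G.R. does not come with such a set $Y$, but the last step of our argument over number fields is the case $Y=f^{-1}(R_f)$ of Silverman's theorem. For maps over number fields with $R_f\cap B_f=\emptyset$, one could also appeal to the theorem of Evertse and Gy\H{o}ry \cite{EG93} on pairs of binary forms with given resultant and splitting field.

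The hypothesis that $|G_f|$ be prime to $p$ is familiar from the reduction theory of covers \cite{Bec}. Counting critical points in a disc, as in Lemma \ref{lem:disc}, is standard for tame maps; see \cite{Fab}. The cross-ratio device in Lemma \ref{lem:unit}(b) is taken from \cite{SW}, and the descent in Proposition \ref{prop:rigidity} follows \cite{Pet,SW}. Wild ramification is known to produce non-isotrivial families with constant critical locus; see Levy \cite{Lev} for examples with a single critical point.

\subsection{Relation to Shafarevich's theorem for elliptic curves}

Let $K$ be a function field of characteristic $p\neq2$, and let $E/K$ be an elliptic curve with good reduction outside $S$. The Latt\`es map $f_E$ induced by doubling has degree $4$. Its critical points and critical values lie in $x(E[4])$, so it has D.G.R. outside $S$. Here the condition $p>d$ is the classical condition $p\ge5$ for elliptic curves, whereas $p>2d-2$ leaves out $p=5$.

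In characteristic $3$, the curve $y^2=x^3+x^2+t$ has discriminant $-t$ and $j$-invariant $-1/t$. The map $f_E$ determines $j$ through its postcritical set $x(E[2])$. Taking for $t$ the powers of a non-constant $S$-unit, we get infinitely many Frobenius orbits of maps with D.G.R. outside $S$. Over $\bar K$ these maps are Galois covers of degree $4$. Thus in Theorem \ref{thm:Main} one cannot replace $G_f$ by the geometric monodromy group, nor merely assume that $f$ is tamely ramified.

\section{Tameness of the Critical Points}\label{s:Tame}

We recall three facts about $G_f$. For the valuation theory used in this section see \cite[Chapters 3 and 5]{EP}. Let $K'/K$ be an algebraic extension.
\begin{enumerate}
\item[(G1)] The monodromy group of $f$ over $K'$ is a subgroup of $G_f$, and equals $G_f$ if $K'/K$ is purely inseparable. It is unchanged when $f$ is composed on either side with an element of $\PGL_2(K')$.
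\item[(G2)] The ramification index and the residue degree of any valuation of $K'(x)$ over $K'(f)$ divide $|G_f|$. In particular, so do the ramification indices of $f$.
\item[(G3)] If $|G_f|$ is prime to $\Char K$ and $y\in\PP^1(K')$, then $f^{-1}(y)$ generates a Galois extension of $K'$ of degree dividing $|G_f|$.
\end{enumerate}
Here (G2) is Ostrowski's fundamental equality applied to the Galois closure. For (G3), note that the fiber splits over the residue field of a place of the Galois closure above $y$.

Fix a place $v$ whose residue characteristic $p$ is prime to $|G_f|$. Let $|\cdot|$ be the corresponding absolute value on $\bar K$, and $\kappa$ its residue field, which is algebraically closed.

\begin{lem}\label{lem:disc}
Let $a\in\bar K$ and $r\in\bar K^\times$, and suppose that $f$ has no pole in the disc $\Delta=\{|x-a|\le|r|\}$. Choose $\mu\in\bar K^\times$ so that
\[
F(\xi)=\mu^{-1}\bigl(f(a+r\xi)-f(a)\bigr)
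\]
has Gauss norm $1$. Then $F$ reduces to a non-constant polynomial $P\in\kappa[\xi]$ whose degree $m\le d$ is prime to $p$. Counted with multiplicity, $f-f(a)$ has $m$ zeros in $\Delta$, and $f'$ has $m-1$.
\end{lem}

\begin{proof}
Write $F=A/B$ with $B=\prod(1-\xi/\xi_i)$, where the $\xi_i$ are the finite poles of $F$, with multiplicity. Since $|\xi_i|>1$, the reduction of $B$ is $1$. So $P$ is the reduction of $A$, and it is non-constant because $A(0)=0$. The Gauss valuation of $\bar K(\xi)$ therefore restricts to the Gauss valuation of $\bar K(F)$, with residue extension $\kappa(\xi)/\kappa(P)$ of degree $m$. By (G2), $m$ is prime to $p$. Hence $A'B-AB'$ reduces to the polynomial $P'$ of degree $m-1$. Finally, the number of zeros in $|\xi|\le1$ of a polynomial of Gauss norm $1$ is the degree of its reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tame}]
Suppose first that some $c\in R_f$ is not defined over $\Ks$, so that $\Char K=p>0$. Put $b=f(c)$. By (G3) we have $\Ks(c)=\Ks(b)$; let $q>1$ be the degree of this field over $\Ks$. Then $\beta=b^q$ lies in $\Ks$ and is not a $p$-th power there, so $\partial\beta\ne0$. Extend $\partial$ to $\Ks(x)$ by $\partial x=0$, and let $\pi=x^q-c^q$. As $c$ is critical, $f(x)^q-\beta=(f(x)-b)^q$ is divisible by $\pi^2$ in the local ring $\Ks[x]_{(\pi)}$. Applying $\partial$, we find that the non-zero constant $-\partial\beta$ is divisible by $\pi$, which is absurd. Thus $K(R_f)/K$ is separable.

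The wild inertia group at $v$ is
\[
W=\{\sigma\in\Aut(\bar K/K): |\sigma a-a|<|a|\text{ for all }a\in\bar K^\times\}.
\]
It is a pro-$p$ group, trivial if $p=0$. We must show that it fixes $R_f$ pointwise. Replacing $f$ by $1/(f-y)$ for some $y\in K\setminus B_f$, we may assume that no critical point is a pole. By (G3), $W$ fixes every pole.

Suppose that $\sigma\in W$ moves $c\in R_f$. Then $c\neq\infty$; put $r=\sigma c-c$. For each finite pole $z$ we have
\[
|r|=|\sigma(c-z)-(c-z)|<|c-z|.
\]
So Lemma \ref{lem:disc} applies with $a=c$. Since $F(0)=F'(0)=0$, the degree $m$ of $P$ is at least $2$. For $|\xi|\le1$ we have $\sigma(c+r\xi)=c+r\xi^*$, where $\xi^*=1+(\sigma r/r)\,\sigma\xi$ is congruent to $\xi+1$. Since $f$ commutes with $\sigma$,
\[
F(\xi^*)=(\sigma\mu/\mu)\,\sigma(F(\xi))+F(1).
\]
Reducing, we obtain $P(\xi+1)=P(\xi)+P(1)$ on $\kappa$, and hence in $\kappa[\xi]$. Comparing the coefficients of $\xi^{m-1}$ gives $m=0$ in $\kappa$. This contradicts Lemma \ref{lem:disc}.
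\end{proof}

\section{Global Models}\label{s:Models}

For $z,z'\in\PP^1(\bar K)$, let $(z\,z')$ be the determinant of their homogeneous coordinates. At a place $v$, scale both coordinate vectors to have norm $1$, and put $\delta_v(z,z')=\ord_v(z\,z')$. Thus $z\equiv z'$ if and only if $\delta_v(z,z')>0$.

\begin{lem}\label{lem:local}
Suppose that $f$ has good reduction at $v$ and that $|G_f|$ is prime to the residue characteristic.
\begin{enumerate}
\item[(a)] If $z\ne z'$, $z\equiv z'$ and $f(z)=f(z')$, then there is a critical point $c\equiv z$ with $f(c)\ne f(z)$.
\item[(b)] The critical points are not all congruent to each other.
\item[(c)] If two distinct critical points are congruent, then there are critical points $c\equiv c'$ with $f(c)\ne f(c')$ and $\delta_v(f(c),f(c'))\ge2\delta_v(c,c')$.
\item[(d)] If {\rm(W2)} holds, $c\in R_f$ and $z\in f^{-1}(c)$, then $z$ is congruent to no other point of $f^{-1}(c)\cup R_f$.
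\end{enumerate}
\end{lem}

\begin{proof}
Each of (a)--(c) concerns one residue class. After integral coordinate changes over $\bar K$ in the source and the target, this class is $\{|x|<1\}$ and $f$ maps it into itself. Any finite subset of it then lies in a disc $\Delta$ of radius less than $1$, to which Lemma \ref{lem:disc} applies.

(a) The $m$ zeros of $f-f(z)$ in $\Delta$ lie at $\nu\ge2$ distinct points. By (G2) these points account for exactly $m-\nu$ of the $m-1$ zeros of $f'$. So $f'$ has a further zero.

(b) There are $2d-2$ critical points with multiplicity, and $\Delta$ contains at most $d-1$ of them.

(c) By (a), the residue class contains critical points $c,c'$ with different images. The power series $f(c+\xi)-f(c)$ has integral coefficients and is divisible by $\xi^2$. Substitute $\xi=c'-c$.

(d) If $z$ were congruent to another point of $f^{-1}(c)$, then (a) would give a critical value congruent to $c$ and different from it, against (W2). If $z\equiv c'\in R_f$, then $f(c')\equiv c$. So $f(c')=c$ by (W2), and $c'=z$ by the previous case.
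\end{proof}

For the rest of this section we assume:
\begin{equation}\label{hyp}
\begin{gathered}
|R_f|\ge3,\quad f\text{ has weak D.G.R. outside }S,\text{ and}\\
|G_f|\text{ is prime to the residue characteristic of every }v\notin S.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:field}
The extension $K(D_f)/K$ is Galois and unramified outside $S$. If $K$ is a function field, it is tamely ramified at every place.
\end{prop}

\begin{proof}
Separability and tameness follow from Theorem \ref{thm:Tame} and from (G3) with $K'=K(R_f)$. Let $v\notin S$, and conjugate $f$ over $K$ so that (W1)--(W3) hold. The inertia group at $v$ fixes each $c\in R_f$. It therefore sends $z\in f^{-1}(c)$ to a congruent point of the same fiber, which is $z$ by Lemma \ref{lem:local}(d).
\end{proof}

\begin{defn}
If $R_f\not\subset B_f$, the \emph{frames} of $f$ are the sets
\[
f^{-1}\bigl(\{c\}\cup(R_f\cap B_f)\bigr),\qquad c\in R_f\setminus B_f.
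\]
If $R_f\subset B_f$, the only frame is $f^{-1}(R_f)$.
\end{defn}

The frames cover $f^{-1}(R_f)$. Each has at least three points, because $|f^{-1}(c)|=d\ge3$ for $c\notin B_f$, and $|R_f|\geq3$.

\begin{prop}\label{prop:model}
Let $Y$ be a frame. Let $L$ be a number field or function field, algebraic over $K$ and containing $K(D_f)$, and let $T$ be its set of places above $S$. Conjugate $f$ over $L$ so that three points of $Y$ become $0,1,\infty$. Then at every place $w\notin T$, this conjugate satisfies {\rm(W1)} and {\rm(W2)}, and:
\begin{enumerate}
\item[(a)] no point of $Y$ is congruent to another point of $Y\cup R_f$;
\item[(b)] if no two points of $R_f$ are congruent, then no two points of $D_f$ are.
\end{enumerate}
If $f$ has D.G.R. outside $S$, the hypothesis of {\rm(b)} holds at every $w\notin T$.
\end{prop}

\begin{proof}
First use any coordinate in which (W1) and (W2) hold at $w$. By (W2), the points of $f(Y)$ are pairwise incongruent. So congruent points of $Y$ lie in the same fiber, and (a) follows from Lemma \ref{lem:local}(d). The same argument with $R_f$ in place of $f(Y)$ gives (b). By (a), the transformation that takes the three chosen points to $0,1,\infty$ lies in $\PGL_2(\ri w)$. It therefore preserves good reduction and all congruences at $w$. For the last assertion, start from a coordinate that exhibits D.G.R.
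\end{proof}

We call such a conjugate of $f$ a \emph{framed model}.

\section{Rigidity}

If $L$ is a function field with algebraically closed constant field, $h_L$ denotes the height $\sum_w\max_i(-\ord_w a_i)$ of a point $(a_i)$ in a projective space over $L$. For $u\in L$ it is the degree of $u$.

\begin{lem}\label{lem:fibers}
Suppose that $0,1,\infty\in R_f$. Then $f$ is determined by the divisors $f^*(0)$, $f^*(1)$, $f^*(\infty)$, and it is defined over any field over which the points of $D_f$ are rational. If $D_f\subset\PP^1(L)$ with $L$ as above, then
\[
h_L(f)\le3d\max_{z\in D_f}h_L(z).
\]
\end{lem}

\begin{proof}
The zeros and poles determine $f$ up to a scalar, and one point of $f^{-1}(1)$ determines the scalar. This proves the first sentence.

Write $f=[A_0:A_\infty]$ with binary forms of degree $d$, and put $A_1=A_0-A_\infty$. View the forms as coefficient vectors. Up to sign, the non-zero vector $A_0\wedge A_\infty$ equals both $A_1\wedge A_\infty$ and $A_0\wedge A_1$. Hence, for the maximum norm at any place,
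\[
\max(\|A_0\|,\|A_\infty\|)\,\|A_0\wedge A_\infty\|\le\|A_0\|\,\|A_1\|\,\|A_\infty\|.
\]
Summing logarithms and using $h_L(A_0\wedge A_\infty)\ge0$, we get $h_L(f)\le h_L(A_0)+h_L(A_1)+h_L(A_\infty)$. By Gauss's lemma, the height of a form is the sum of the heights of its roots. All $3d$ roots lie in $D_f$.
\end{proof}

Let $f/K$ satisfy $|R_f|\ge3$ and $D_f\subset\PP^1(\Ks)$. A \emph{marking} of $f$ is an enumeration $z_1,\dots,z_n$ of $D_f$ with $z_1,z_2,z_3\in R_f$. Here $n\le2d^2-2$. A marked map has three invariants:
\begin{itemize}
\item its \emph{type} $\tau$, consisting of $n$ and the multiplicity of each $z_i$ in $f^*(z_j)$ for $j=1,2,3$;
\item the homomorphism $\rho:\Gal(\Ks/K)\to\mathfrak S_n$ giving the action on $D_f$;
\item its \emph{configuration} $\lambda\in M_{0,n}(\Ks)$, the class of $(z_1,\dots,z_n)$ modulo $\PGL_2(\Ks)$.
\end{itemize}
The number of types is bounded in terms of $d$.

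\begin{prop}\label{prop:rigidity}
The triple $(\tau,\rho,\lambda)$ determines $[f]_K$.
\end{prop}

\begin{proof}
Let $(f,(z_i))$ and $(\tilde f,(\tilde z_i))$ have the same invariants. There is $\gamma\in\PGL_2(\Ks)$ with $\gamma z_i=\tilde z_i$ for all $i$. Since the types agree, Lemma \ref{lem:fibers} gives $\gamma f\gamma^{-1}=\tilde f$. Since the Galois actions agree, every Galois conjugate of $\gamma$ also sends each $z_i$ to $\tilde z_i$, and so equals $\gamma$. Thus $\gamma\in\PGL_2(K)$.
\end{proof}

\section{Auxiliary Finiteness Result}\label{s:Aux}

In this section $L$ is a function field of genus $g_L$ over an algebraically closed field, and $T$ is a finite non-empty set of places of $L$. Put $\chi(T)=2g_L-2+|T|$ and
\begin{align*}
U(T)&=\{u\in L: u,\,1-u\in\ri T^\times,\ \dd u\ne0\},\\
V(T)&=\{0,1,\infty\}\cup U(T)\cup\{uu':u,u'\in U(T)\}.
\end{align*}
A subset of $\PP^1(L)$ is \emph{horizontal} if every cross-ratio $u$ of four of its points satisfies $\dd u=0$. A set containing $0,1,\infty$ is horizontal if and only if $\dd z=0$ for all of its other points $z$. Consequently, a union of horizontal sets with three points in common is horizontal.

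\begin{lem}\label{lem:unit}
{\rm(a)} Every $u\in U(T)$ has $h_L(u)\le\chi(T)$, and $|U(T)|\le64^{\,g_L+|T|}$.

{\rm(b)} Let $D\subset\PP^1(L)$ be a non-horizontal set containing $0,1,\infty$, no two of whose points are congruent at a place outside $T$. Then $D\subset V(T)$. In particular, its points have height at most $2\chi(T)$.
\end{lem}

\begin{proof}
(a) The height bound is Mason's \cite{Mas}: the map $u$ is separable and its fibers above $0,1,\infty$ lie in $T$, so the Riemann--Hurwitz formula gives $2g_L-2\ge h_L(u)-|T|$. These three fibers, as divisors, determine $u$. The number of effective divisors of degree at most $H$ supported on $T$ is
\begin{equation}\label{eq:divisors}
\binom{H+|T|}{|T|}\le2^{H+|T|}.
\end{equation}
Take $H=2g_L+|T|$.

(b) Choose $z\in D$ with $\dd z\ne0$, so that $z\in U(T)$. Let $z'\in D\setminus\{0,1,\infty\}$. If $\dd z'\ne0$, then $z'\in U(T)$. Otherwise $z'/z\in U(T)$.
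\end{proof}

\begin{prop}\label{prop:count}
Consider the marked maps $f/L$ of degree $d$ that satisfy \eqref{hyp} with $(L,T)$ in place of $(K,S)$, and for which $D_f$ is a non-horizontal subset of $\PP^1(L)$. Their configurations take at most $2^{O(N)}$ values, where $N=g_L+|T|$ and the implied constant depends only on $d$.
\end{prop}

\begin{proof}
The sets $Y\cup R_f$, for $Y$ a frame, cover $D_f$ and have three points in common. So one of them is not horizontal. Pass to a framed model for this $Y$, and choose $z\in Y\cup R_f$ with $\dd z\ne0$. By Proposition \ref{prop:model}(a), both $y$ and $1-y$ are $T$-units for every $y\in Y\cup R_f$ other than $0,1,\infty$.

\emph{Step 1: an auxiliary set of places.} For distinct $c,c'\in R_f$ and distinct $b,b'\in B_f\setminus R_f$, put
\[
[c,c';b,b']=\frac{(c\,b)(c'\,b')}{(c\,b')(c'\,b)}.
\]
By (W2) this is a $T$-unit, and by the Pl\"ucker relation
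\begin{equation}\label{eq:order}
\ord_w\bigl(1-[c,c';b,b']\bigr)=\delta_w(c,c')+\delta_w(b,b')\qquad(w\notin T).
\end{equation}
Let $\mathcal U$ consist of these cross-ratios together with $z$; it has $O(1)$ elements. Let $T_1$ be the union of $T$ and the zeros of those forms $\dd u/u$, $u\in\mathcal U$, that do not vanish identically. Each such form has at most simple poles, all in $T$, and hence at most $\chi(T)$ zeros. So $|T_1|=O(N)$.

\emph{Step 2: $R_f\subset V(T_1)$.} Let $c\in R_f\setminus\{0,1,\infty\}$. If $\dd c\ne0$, then $c\in U(T)\subset V(T_1)$. Assume that $\dd c=0$. By Lemma \ref{lem:unit}(b) applied to $\{0,1,\infty,z,c\}$, it is enough to show that $c\not\equiv z$ at every $w\notin T_1$.

Suppose that $c\equiv z$ at such a place. Then $z\notin Y$, so $z$ is a critical point. The form $\dd(z-c)=\dd z$ does not vanish at $w$, so $\delta_w(z,c)=1$. As the critical points are $L$-rational, Lemma \ref{lem:local}(c) gives distinct critical values $b,b'$ with $m=\delta_w(b,b')\ge2$. By (W2), neither of them lies in $R_f$. Lemma \ref{lem:local}(b) gives a critical point $c'\not\equiv z$. By \eqref{eq:order},
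\[
\ord_w\bigl(1-[z,c';b,b']\bigr)=m,\qquad\ord_w\bigl(1-[z,c;b,b']\bigr)=m+1.
\]
One of $m$ and $m+1$ is prime to the characteristic. The corresponding cross-ratio $u$ has $\dd u\ne0$, and $\dd u$ vanishes at $w$ because $m\ge2$. Hence $w\in T_1$, a contradiction.

\emph{Step 3: heights.} By Step 2 the critical points have height $O(N)$. Two distinct points $c,c'$ are congruent at no more than $h_L(c)+h_L(c')$ places. So if $T_2$ is obtained by adding to $T$ all places where two critical points are congruent, then $|T_2|=O(N)$. By Proposition \ref{prop:model}(b) and Lemma \ref{lem:unit}(b),
\[
D_f\subset V(T_2).
\]
Thus the points of $D_f$ have height $O(N)$. The height of a cross-ratio is at most the sum of the heights of its four points, so this remains true in a coordinate in which $0,1,\infty\in R_f$. In that coordinate $h_L(f)=O(N)$ by Lemma \ref{lem:fibers}, and the critical values satisfy $h_L(f(c))\le d\,h_L(c)+h_L(f)=O(N)$. Cross-ratios do not depend on the coordinate, and $z\in U(T)$. Hence every $u\in\mathcal U$ has height $O(N)$.

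\emph{Step 4: counting.} Return to the framed model. The form $\dd u/u$ depends only on the divisor of $u$. By Step 3 and \eqref{eq:divisors}, there are therefore $2^{O(N)}$ possibilities for $T_1$. Given $T_1$, Step 2 and Lemma \ref{lem:unit}(a) leave $2^{O(N)}$ possibilities for $R_f$. The set $R_f$ determines $T_2$, and given $T_2$ there are $2^{O(N)}$ possibilities for $D_f$. Each $D_f$ has $O(1)$ enumerations.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:Main} for number fields]
Enlarge $S$ so that it contains the places of residue characteristic at most $d$. Then \eqref{hyp} holds for every class in $\Shw(d,K,S)$. By Proposition \ref{prop:field}, the fields $K(D_f)$ are unramified outside $S$, and they have bounded degree. By the Hermite--Minkowski theorem they all lie in one finite Galois extension $L$. In particular there are finitely many possible $\rho$.

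We use the theorem of Siegel and Mahler: for any finite set $T$ of places of $L$, only finitely many $u\in L$ have $u,1-u\in\ri T^\times$ (see \cite{EG15}). Let $T$ be the set of places above $S$, and pass to a framed model of $f$. By Proposition \ref{prop:model}(a), every critical point other than $0,1,\infty$ is such a $u$. So $R_f$ lies in a finite set independent of $f$. Hence there is a finite set $T'\supset T$, independent of $f$, outside of which no two critical points are congruent. By Proposition \ref{prop:model}(b), every point of $D_f$ other than $0,1,\infty$ solves the unit equation for $T'$. So there are finitely many configurations $\lambda$, and Proposition \ref{prop:rigidity} completes the proof.
\end{proof}

Now let $K$ be a function field, and let $f$ be a non-isotrivial map satisfying \eqref{hyp}. Put $L=K(D_f)\bar k$, and let $T$ be the set of places of $L$ above $S$. By Proposition \ref{prop:field} and the Riemann--Hurwitz formula,
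\begin{equation}\label{eq:RH}
\chi(T)=[L:K\bar k]\,(2g-2+s).
\end{equation}

\begin{lem}\label{lem:frob}
A framed model of $f$ has the form $f_1^{(q)}$, where $f_1/L$ satisfies the hypotheses of Proposition \ref{prop:count} and $q\le q(f)$. Here $q$ is a power of $p$ in characteristic $p$, and $q=1$ in characteristic $0$.
\end{lem}

\begin{proof}
Replace $f$ by a framed model. By Lemma \ref{lem:fibers}, $f$ is defined over any subfield of $L$ over which the points of $D_f$ are rational, since three critical points can be moved to $0,1,\infty$ over that subfield. As $f$ is not isotrivial, $D_f\not\subset\PP^1(\bar k)$. In characteristic $0$ this says that $D_f$ is not horizontal, and we take $f_1=f$.

In characteristic $p$, let $q$ be the largest power of $p$ with $D_f\subset\PP^1(L^q)$. Then $f=f_1^{(q)}$ for a map $f_1/L$, and $D_{f_1}\subset\PP^1(L)$ is not horizontal. Extraction of $q$-th roots is an automorphism of $\bar K$ that preserves every valuation ring. So $f_1$ satisfies (W1) and (W2) outside $T$, while (W3) is trivial. The monodromy group of $f_1$ over $L$ is that of $f$ over $L^q$, which has order prime to $p$ by (G1). Finally, the moduli point of $f$ is rational over $K\cap L^q$. This field is $K^q$ because $L/K$ is separable, so $q\le q(f)$.
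\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main} for function fields]
Mark $f$. By Proposition \ref{prop:field}, the restriction of $\rho$ to $\Gal(\Ks/K\bar k)$ factors through the tame fundamental group of a curve of genus $g$ over $\bar k$ with $s$ punctures. That group is topologically generated by $2g+s$ elements \cite[Exp.~XIII, Cor.~2.12]{SGA1}, and $\Gal(\bar k/k)$ by one. So there are $2^{O(g+s)}$ possible pairs $(\tau,\rho)$, with an implied constant depending only on $d$.

The homomorphism $\rho$ determines $L$ and $T$, and $g_L+|T|=O(g+s)$ by \eqref{eq:RH}. By Lemma \ref{lem:frob}, the configuration of $f$ is $\lambda_1^{(q)}$, where $\lambda_1$ is the configuration of $f_1$. By Proposition \ref{prop:count}, at most $C_d^{\,g+s}$ triples $(\tau,\rho,\lambda_1)$ occur, for a suitable $C_d$. In characteristic $0$ we conclude by Proposition \ref{prop:rigidity}.

In characteristic $p$, replacing $f$ by $f^{(p)}$ leaves $\tau$ and $\rho$ unchanged and replaces $\lambda$ by $\lambda^{(p)}$. For each triple $(\tau,\rho,\lambda_1)$ that occurs, choose a map realizing it with $q$ minimal. By Proposition \ref{prop:rigidity}, every class with this triple lies in the Frobenius orbit of the chosen map. Each orbit contains at most one admissible class.
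\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Szpiro}]
Take $f_1$ and $q$ as in Lemma \ref{lem:frob}. By Proposition \ref{prop:model}, no two points of $D_f$ are congruent outside $T$, and so the same is true of $D_{f_1}$. This persists when the three chosen critical points are moved to $0,1,\infty$. Lemmas \ref{lem:unit}(b) and \ref{lem:fibers} now give
\[
h_L(f)=q\,h_L(f_1)\le6d\,q(f)\,\chi(T).
\]
Divide by $[L:K\bar k]$ and use \eqref{eq:RH}.
\end{proof}

\section{Sharpness}\label{s:Sharp}

\begin{proof}[Proof of Theorem \ref{thm:Range}]
If $p>d$, then $\Sh(d,K,S)\subset\Shw(d,K,S)$, which proves (a). In characteristic $2$, each critical point has multiplicity at least $2$ in the ramification divisor. For $d=3$ that divisor has degree $4$, which proves (c).

For (b), we construct a family $f_t$ over $\FF_p[t,t^{-1}]$ such that, for each non-constant $t\in\ri S^\times$, the map $f_t$ has $|R_{f_t}|\ge3$ and D.G.R. outside $S$. We also find a regular function on $M_d$ whose value at $f_t$ is $\psi(t)$, where $\psi\in\FF_p(t)$ and $\psi'\ne0$. This suffices. Indeed, by extracting $p$-th roots of a non-constant unit we obtain an $S$-unit $u\notin K^p$. For $t=u^n$ with $p\nmid n$ we have $\partial\psi(t)\ne0$, so $f_t$ is admissible, and $\psi(t)$ takes infinitely many values.

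Let $M(\Lambda)=\prod(\Lambda-\ell_i)$, where the $\ell_i$ are the multipliers of the $d+1$ fixed points. The coefficients of $M$ are regular functions on $M_d$ \cite{Sil98}. In the first three cases below, $f_t=t\varphi$, where $\varphi\in\FF_p(x)$ is separable with three critical points and $B_\varphi=\{0,\infty\}$. Then $R_{f_t}\cup B_{f_t}$ is a set of constants, so $f_t$ has D.G.R. outside $S$. The multiplier of $f_t$ at a fixed point $x\ne0,\infty$ is $x\varphi'(x)/\varphi(x)$.

\emph{Case 1: $d\ge p+2$ and $p\nmid d$, or $d\ge5$ and $p\mid d$.} Choose $a,b\ge2$ with $a+b=d$, $p\nmid b$ and $p\mid ad$. If $p\nmid d$, take $a=p$. If $p\mid d$, take $b=2$ for odd $p$ and $b=3$ for $p=2$. Let
\[
\varphi=x^a(x-1)^b,\qquad\varphi'=x^{a-1}(x-1)^{b-1}\bigl((a+b)x-a\bigr).
\]
The last factor is $bx$ or $b$, so $R_\varphi=\{0,1,\infty\}$. The fixed points $0$ and $\infty$ have multiplier $0$. The others are the roots of $\Phi=x^{a-1}(x-1)^b-1/t$, with multipliers $d+b/(x-1)$. So the value of $M(\Lambda)/\Lambda^2$ at $\Lambda=d$, which is a linear combination of the coefficients of $M$, is
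\[
\psi(t)=b^{d-1}/\Phi(1)=-b^{d-1}t.
\]

\emph{Case 2: $d=p+1$ with $p$ odd.} Let
\[
\varphi=\frac{x^2(x-1)^{p-1}}{(x-2)^p},\qquad\frac{\varphi'}{\varphi}=\frac{x-2}{x(x-1)}.
\]
Then $R_\varphi=\{0,1,2\}$. The fixed points $0$ and $\infty$ have multipliers $0$ and $1/t$. The others are the $p$ roots of $\Phi=tx(x-1)^{p-1}-(x-2)^p$, with multipliers $1-1/(x-1)$. Since $\Phi$ has leading coefficient $t-1$ and $\Phi(1)=1$, we may take
\[
\psi(t)=M(1)=-(1-1/t)(t-1)=2-t-1/t.
\]

\emph{Case 3: $(d,p)=(4,2)$.} Let $\varphi=(x^2+x+1)^2/(x+1)$, so that $\varphi'/\varphi=1/(x+1)$. The critical points are $\infty$ and the roots of $x^2+x+1$. The fixed point $\infty$ has multiplier $0$. The others are the roots of $\Phi=t(x^2+x+1)^2+x(x+1)$, with multipliers $1+1/(x+1)$. The sum of the multipliers is $\psi(t)=\Phi'(1)/\Phi(1)=1/t$.

\emph{Case 4: $(d,p)=(3,3)$.} Let $f_t=x^2+2x+t/x$ and $\Phi=x^3+x^2+t$. Then
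\[
f_t-x=\Phi/x,\qquad f_t'=2\Phi/x^2.
\]
So the critical points are $\infty$ and the roots of $\Phi$, and all four are fixed. The discriminant of $\Phi$ and the resultant $\Res$ of $f_t$ are both $\pm t$. Hence $f_t$ has D.G.R. outside $S$. For a cubic map $[F_0:F_1]$, write $yF_0-xF_1=\sum a_ix^{4-i}y^i$, and let $I=12a_0a_4-3a_1a_3+a_2^2$ be the quadratic invariant of this quartic. Both $I^3$ and $\Res$ are $\mathrm{SL}_2$-invariants of degree $6$, so $I^3/\Res$ is a regular function on $M_3$. For $f_t$ the quartic is $x^3y+x^2y^2+ty^4$. Thus $I=1$ and $\psi(t)=\pm1/t$.

These cases cover all pairs with $d\ge3$ and $p\le d$, other than $(3,2)$.
\end{proof}

\begin{ex}[The hypotheses of Theorem \ref{thm:Main}]
Let $K$ be a number field with $6\in\ri S^\times$, and let $t\ne\pm1$ run through $\ri S^\times$. Put $\varphi=(3x-x^3)/2$. Its critical points are $\pm1$ and $\infty$, and they are fixed.

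The maps $t\varphi$ satisfy (W1) and (W3) outside $S$. The maps $(t-1)\varphi(x/(t+1))$ have critical points $\pm(t+1),\infty$ and critical values $\pm(t-1),\infty$, so they satisfy (W2) and (W3). In both families the multiplier at $0$ takes infinitely many values, so there are infinitely many classes. Finally, the maps $tx^d+1$ have two critical points, have D.G.R. outside $S$, and are pairwise non-conjugate.
\end{ex}

\begin{ex}[Growth in $s$]
Let $K=\CC(t)$ and $S\supset\{0,\pm\frac12,\infty\}$. For $u\in\ri S^\times$, the map $t(ux^3-3x)$ is admissible. Its finite critical points are $\pm u^{-1/2}$, with images $\mp2tu^{-1/2}$, so it has D.G.R. outside $S$. Its $K$-conjugacy class determines $K(\sqrt u)$. Hence $|\Sh(3,K,S)|\ge2^{s-1}$.
\end{ex}

\begin{ex}[Growth in $d$]
Let $E$ be the Legendre curve over $\CC(t)$ and $S=\{0,1,\infty\}$. For even $n$, let $f_n$ be the Latt\`es map of degree $d=n^2$ induced by multiplication by $n$. Its critical points and critical values lie in $x(E[2n])$, so it has D.G.R. outside $S$. The points of $x(E[4]\setminus E[2])$ are critical for all these maps; move three of them to $0,1,\infty$.

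The $f_n$ have a common canonical height $\hat h$, coming from the N\'eron--Tate height, and it vanishes only on the countable set $x(E_{\mathrm{tors}})$. Choose $a\in\CC$ with $\hat h(a)>0$. Iterating $h(f_n(z))\le d\,h(z)+h(f_n)$ from $h(a)=0$ gives $h(f_n)\ge(d-1)\hat h(a)$. So the linear growth in $d$ in Theorem \ref{thm:Szpiro} is optimal.
\end{ex}

\end{document}
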